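\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fd}{f_{\rm div}}
\newcommand{\bfd}{{\mathbf f}_{\rm div}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CW}{{\mathcal W}}
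\newcommand{\CX}{{\mathcal X}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\pd}{\partial}

\begin{document}
\title{The compressible-incompressible model problem with phase transition:\\
maximal regularity by reduction to scalar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shibata's theorems on maximal $L_p$-$L_q$ regularity
and $\CR$-bounded solution operators for the model problem of a
compressible-incompressible two phase flow with phase transition and surface
tension. When the tangential velocity and the normal stress are prescribed,
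the equations of either phase split into scalar Dirichlet and Neumann problems,
which are solved by reflection. The coupling of the phases then requires
two scalar symbols to be inverted. The first is handled by the sign of its
imaginary part, and the second is a lower order perturbation of
$\lambda+k_0|\xi'|$ with $k_0>0$.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification.}
Primary: 35R35; Secondary: 35Q30, 76T10.}

\smallskip\noindent{\small\textbf{Keywords.} two phase flow, phase transition,
surface tension, maximal regularity, $\CR$-boundedness, reflection}

\section{Introduction}

This paper gives a new proof of the maximal regularity theorem of Shibata
\cite{S} for a viscous gas and a viscous liquid that exchange mass across a
sharp interface. Flattening the interface, eliminating the density of the gas
and linearizing at a constant state leads to the following model problem;
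see \cite[Sect.~1]{S}.

Let $N\ge2$, $\BR^N_\pm=\{\pm x_N>0\}$ and $\BR^N_0=\{x_N=0\}$. Let
$\rho_\pm$, $\mu_\pm$, $\nu_+$, $\sigma$ be positive constants with
$\rho_-\ne\rho_+$, and put $\theta_\pm=\rho_\pm/(\rho_--\rho_+)$.
With $\bD(\bu)=(\pd_ju_k+\pd_ku_j)_{j,k}$, the stresses of the gas and of the
liquid are
$$\bS_+=\mu_+\bD(\bu_+)+(\nu_+-\mu_+)\dv\bu_+\,\bI,\qquad
\bS_-=\mu_-\bD(\bu_-)-\pi_-\bI .$$
A prime indicates tangential components or derivatives, and
$\bS'_\pm=(S_{\pm jN})_{j<N}$. The velocities $\bu_\pm$, the pressure $\pi_-$
and the height function $H$ satisfy, for $0<t<T$,
\begin{equation}\label{bulk}
\rho_\pm\pd_t\bu_\pm-\DV\bS_\pm=\bff_\pm\ \text{ in }\BR^N_\pm,\qquad
\dv\bu_-=\fd=\dv\bfd\ \text{ in }\BR^N_-,
\end{equation}
the interface conditions on $\BR^N_0$
\begin{equation}\label{jump}
\begin{gathered}
\bS'_--\bS'_+=\bg',\qquad S_{-NN}-S_{+NN}-\sigma\Delta'H=g_N,\qquad
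\rho_-^{-1}S_{-NN}-\rho_+^{-1}S_{+NN}=g_{N+1},\\
\bu'_--\bu'_+=\bh,\qquad \pd_tH-(\theta_-u_{-N}-\theta_+u_{+N})=d,
\end{gathered}
\end{equation}
and the initial conditions
\begin{equation}\label{init}
\bu_\pm(0)=\bu_{0\pm}\ \text{ in }\BR^N_\pm,\qquad H(0)=H_0\ \text{ in }\BR^N.
\end{equation}
The two conditions on the normal stresses are equivalent to
\begin{equation}\label{normal}
S_{\pm NN}=\sigma\theta_\pm\Delta'H+g_\pm,\qquad
g_\pm=\theta_\pm(g_N-\rho_\mp g_{N+1}).
\end{equation}
We always use this form, and write $\bg=(\bg',g_-,g_+)$.

For $k=1,2$ let
$\BE^k_T(\Omega)=L_p((0,T),W^k_q(\Omega))\cap W^1_p((0,T),W^{k-2}_q(\Omega))$,
normed by $\|w\|_{L_pW^k_q}+\|\pd_tw\|_{L_pW^{k-2}_q}$. The initial values of
its elements lie in $B^{k-2/p}_{q,p}(\Omega)$. With $\bu_{0\pm}$ extended to
$\BR^N$ by the reflection $E$ described below, the compatibility conditions
concern
\begin{gather*}
\phi_1=\bg'(0)-\bS'_-(\bu_{0-})+\bS'_+(\bu_{0+}),\qquad
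\phi_2=g_+(0)+\sigma\theta_+\Delta'H_0-S_{+NN}(\bu_{0+})
\qquad\text{in }B^{1-2/p}_{q,p}(\BR^N),\\
\phi_3=\bh(0)-\bu'_{0-}+\bu'_{0+}\qquad\text{in }B^{2-2/p}_{q,p}(\BR^N).
\end{gather*}
We say that $\phi\in B^s_{q,p}(\BR^N)$ \emph{vanishes on $\BR^N_0$} in the
following sense. If $s>1/q$, its trace is zero, and we put $[\phi]=0$.
If $s\le1/q$, there is no trace. We then ask that the odd extension $\phi^o$ of
$\phi|_{\BR^N_+}$ belong to $B^s_{q,p}(\BR^N)$, and we let $[\phi]$ be its norm.
This is no restriction when $-1<s<1/q$.

\begin{thm}\label{thm:main}
Let $1<p,q<\infty$ and $0<T<\infty$. Let
\begin{gather*}
\bff_\pm\in L_p((0,T),L_q(\BR^N_\pm)),\quad
\fd\in L_p((0,T),W^1_q(\BR^N_-)),\quad \bfd\in W^1_p((0,T),L_q(\BR^N_-)),\\
\bg\in\BE^1_T(\BR^N),\quad \bh\in\BE^2_T(\BR^N),\quad
d\in L_p((0,T),W^2_q(\BR^N)),\\
\bu_{0\pm}\in B^{2-2/p}_{q,p}(\BR^N_\pm),\quad H_0\in B^{3-1/p}_{q,p}(\BR^N).
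\end{gather*}
Assume that $\fd=\dv\bfd$, that $\dv\bu_{0-}=\dv\bfd(0)$, and that
$\phi_1,\phi_2,\phi_3$ vanish on $\BR^N_0$. Then \eqref{bulk}--\eqref{init} has
a solution with
$$\bu_\pm\in\BE^2_T(\BR^N_\pm),\quad \pi_-\in L_p((0,T),\hat W^1_q(\BR^N_-)),
\quad H\in L_p((0,T),W^3_q(\BR^N))\cap W^1_p((0,T),W^2_q(\BR^N)).$$
In this class $\bu_\pm$, $\pi_-$ and the trace of $H$ on $\BR^N_0$ are unique.
The solution constructed satisfies $\CI(t)\le Ce^{\gamma t}\BF(t)$ for
$0<t\le T$, with $C$ and $\gamma$ independent of $t$ and $T$. Here, all time
norms being taken over $(0,t)$,
\begin{align*}
\CI(t)&=\sum_\pm\|\bu_\pm\|_{\BE^2_t}+\|\nabla\pi_-\|_{L_pL_q}
+\|H\|_{L_pW^3_q}+\|\pd_tH\|_{L_pW^2_q},\\
\BF(t)&=\sum_\pm\bigl(\|\bu_{0\pm}\|_{B^{2-2/p}_{q,p}}+\|\bff_\pm\|_{L_pL_q}\bigr)
+\|H_0\|_{B^{3-1/p}_{q,p}}+\|\fd\|_{L_pW^1_q}+\|\pd_t\bfd\|_{L_pL_q}\\
&\quad+\|\bg\|_{\BE^1_t}+\|\bh\|_{\BE^2_t}+\|d\|_{L_pW^2_q}
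+[\phi_1]+[\phi_2]+[\phi_3].
\end{align*}
\end{thm}

\begin{remark}
This is \cite[Theorem 1.1]{S} with the following points made precise.

(1) We normalize $\bD$ as in the computations of \cite[Sects.~3--6]{S},
without the factor $1/2$ of its introduction. The norms of $H_0$ and
$\pd_t\bfd$ are missing from the estimate printed there, but are used in
\cite[Sect.~7]{S}. The equations involve $H$ only through its trace, so only
the trace can be unique.

(2) If $2/p+1/q<1$, all compatibility conditions hold in the usual sense of
traces and all $[\phi_i]$ are zero. For other exponents some of the traces in
the statement of \cite{S} do not exist. The proof there uses that the $\phi_i$
vanish identically, and in that case too all $[\phi_i]$ are zero. Both readings
are therefore covered.

(3) Our condition is necessary when $s=1/q$. Indeed, for a solution, the
difference of the two sides of the interface condition is an element of
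$\BE^k_T$ with zero trace, so its odd extension lies in $\BE^k_T(\BR^N)$.
When $s<1/q$, the terms $[\phi_i]$ cannot simply be omitted. Take $g_1$ smooth,
independent of $t$ and with nonzero trace, and all other data zero. If
$\CI(t)=O(t^{1/p})$ as $t\to0$, then $\|\bu_\pm\|_{L_pL_q}=O(t^{1+1/p})$.
By interpolation the trace of $\nabla\bu_\pm$ is $o(t^{1/p})$ in $L_pL_q$,
which contradicts \eqref{jump}.
\end{remark}

\begin{remark}
The proof in \cite{S} starts from the half space theory of the Lam\'e and
Stokes systems with free boundary conditions. It then analyzes a $3\times3$
Lopatinski determinant in three frequency regions and estimates a list of
integral operators. Related arguments appear in Kubo, Shibata and Soga
\cite{KSS}, without phase transition, and in Watanabe \cite{W}, for a gas of
Korteweg type. For two incompressible fluids, Kajiwara \cite{K} shortened the
estimates by means of the $H^\infty$-calculus, while keeping a $4\times4$
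boundary matrix. Incompressible phase transitions are treated by Pr\"uss,
Shimizu and Wilke \cite{PSW}.

The proof below needs no half space theorem for systems, no determinant, no
division into frequency regions and no kernel estimate. Its main step is to
take the \emph{tangential velocity and the normal stress} as boundary data in
each phase. This makes both systems triangular, and the same formulas serve for
the gas and the liquid.

Several ingredients are borrowed. Reduction of a two phase problem to an
operator on the interface is the method of Pr\"uss and Simonett \cite{PS}, who
use the full Dirichlet-to-Neumann map. Mixed boundary conditions of our kind are
studied for the Stokes system by Bothe, K\"ohne and Pr\"uss \cite{BKP}. The
scalar $P$ of Sect.~4 is the linear form of the effective viscous flux
(cf.\ Hoff \cite{H}), and $L_\pm$ in Sect.~5 is, up to a factor, Rayleigh's
function from elasticity. The passage from the resolvent problem to the
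evolution problem through Weis's theorem \cite{Weis} follows \cite{S}.
\end{remark}

\noindent\textbf{Notation.}
We do not distinguish spaces of scalar and of vector functions. We write
$\phi|_0$ for the trace on $\BR^N_0\simeq\BR^{N-1}$, and $D$ for either half
space. $W^{-1}_q(D)$ consists of the restrictions of elements of
$W^{-1}_q(\BR^N)$, and
$\hat W^1_q(D)=\{\pi\in L_{q,\rm loc}(D)\mid\nabla\pi\in L_q(D)\}$. The space
$$Y=\{\pi\in\hat W^1_q(\BR^N_-)\mid \pi|_0\in L_q(\BR^{N-1})\}$$
is normed by $\|\nabla\pi\|_{L_q}+\|\pi|_0\|_{L_q}$, and is thus isomorphic to
a closed subspace of an $L_q$ space.

The extension $E$ from $D$ to $\BR^N$ is given outside $D$ by
$E\phi=\sum_{j=1}^3\chi_j\phi(x',-jx_N)$, where $\sum_j\chi_j(-j)^k=1$ for
$k=-1,0,1$. For vector fields, define $E_1$ and $E_2$ by replacing $\chi_j$ in
the last component by $-\chi_j/j$ and $-j\chi_j$, respectively. They are bounded
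on $L_q$, and
\begin{equation}\label{ext}
\dv E_1=E\dv,\qquad \nabla E=E_2\nabla .
\end{equation}
$E$ is bounded on $W^k_q$ for $-1\le k\le2$, hence on $B^s_{q,p}$ for $-1<s<2$.
We also fix a right inverse $\Pi$ of the trace which is bounded from
$W^{k-1/q}_q(\BR^{N-1})$ to $W^k_q(\BR^N)$ for $k=1,2,3$, and from
$B^{s-1/q}_{q,p}(\BR^{N-1})$ to $B^s_{q,p}(\BR^N)$ for $1/q<s<2$
\cite[Sect.~2.9]{T}.

\medskip
Sect.~2 states the result for the resolvent problem. Sect.~3 treats multipliers
and scalar problems, and Sect.~4 solves the problem in one phase. Sect.~5
inverts the two interface symbols. The resolvent problem is solved in Sect.~6,
and Theorem \ref{thm:main} is deduced in Sect.~7.

\section{Main result for the $\CR$-bounded solution operators}

The resolvent problem is
\begin{equation}\label{res}
\begin{gathered}
\rho_\pm\lambda\bu_\pm-\DV\bS_\pm=\bff_\pm\ \text{ in }\BR^N_\pm,\qquad
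\dv\bu_-=\fd=\dv\bfd\ \text{ in }\BR^N_-,\\
\bS'_--\bS'_+=\bg',\qquad S_{\pm NN}=\sigma\theta_\pm\Delta'H+g_\pm,\qquad
\bu'_--\bu'_+=\bh\quad\text{on }\BR^N_0,\\
\lambda H-(\theta_-u_{-N}-\theta_+u_{+N})=d\quad\text{on }\BR^N_0 .
\end{gathered}
\end{equation}

\begin{dfn}
A set of bounded operators between two Banach spaces is \emph{$\CR$-bounded} if
$\|\sum_j\varepsilon_jT_jx_j\|_{L_2(0,1)}\le C\|\sum_j\varepsilon_jx_j\|_{L_2(0,1)}$
for all finite choices of operators $T_j$ in the set and of vectors $x_j$, where
$\varepsilon_j$ are the Rademacher functions.
\end{dfn}

This property is preserved by sums, by compositions, by bounded scalar factors
and by passing to the closed convex hull \cite[Sect.~3]{DHP}.

For $0<\epsilon<\pi/2$ let
$\Sigma_{\epsilon,\lambda_0}=\{\lambda=\gamma+i\tau\mid
|\arg\lambda|\le\pi-\epsilon,\ |\lambda|>\lambda_0\}$. For data
$\bff_\pm,\bfd\in L_q$, $\fd=\dv\bfd\in W^1_q(\BR^N_-)$, $\bg\in W^1_q(\BR^N)$
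and $\bh,d\in W^2_q(\BR^N)$, put
$$\bF_\lambda=(\bff_+,\ \bff_-,\ \lambda^{1/2}\fd,\ \nabla\fd,\ \lambda\bfd,\
\lambda^{1/2}\bg,\ \nabla\bg,\ \lambda\bh,\ \lambda^{1/2}\nabla\bh,\
\nabla^2\bh,\ d).$$
This is an element $(F_1,\dots,F_{11})$ of the product $\CX_q$ of ten $L_q$
spaces and $W^2_q(\BR^N)$. The following is \cite[Theorem 2.2]{S}.

\begin{thm}\label{thm:res}
Let $1<q<\infty$ and $0<\epsilon<\pi/2$. There are $\lambda_0\ge1$ and
holomorphic families of bounded operators $\CA_\pm(\lambda)$, $\CP_-(\lambda)$,
$\CH(\lambda)$, $\lambda\in\Sigma_{\epsilon,\lambda_0}$, from $\CX_q$ to
$W^2_q(\BR^N_\pm)$, $Y$, $W^3_q(\BR^N)$, such that
$$\bu_\pm=\CA_\pm(\lambda)\bF_\lambda,\qquad\pi_-=\CP_-(\lambda)\bF_\lambda,
\qquad H=\CH(\lambda)\bF_\lambda$$
solve \eqref{res}, and $H=\Pi(H|_0)$. Among solutions in
$W^2_q\times\hat W^1_q\times W^3_q$, the functions $\bu_\pm$, $\pi_-$ and $H|_0$
are unique. For $l=0,1$ the families
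$$(\tau\pd_\tau)^l(\lambda,\lambda^{1/2}\nabla,\nabla^2)\CA_\pm(\lambda),\qquad
(\tau\pd_\tau)^l\CP_-(\lambda),\qquad
(\tau\pd_\tau)^l(\lambda,\nabla)\CH(\lambda)$$
are $\CR$-bounded with values in $L_q(\BR^N_\pm)$, $Y$ and $W^2_q(\BR^N)$,
respectively.
\end{thm}

It suffices to prove this for $l=0$ and for $\lambda$ in the interior $\Sigma$
of $\Sigma_{\epsilon,\lambda_0}$. Indeed, apply that result with $\epsilon/2$,
and double $\lambda_0$. By Cauchy's formula on circles of radius $c|\lambda|$,
the $\tau\pd_\tau$ derivative of a family is then an average of bounded
multiples of its values.

To keep track of $\CR$-bounds we write operator families as if they were
functions, suppressing the argument $F\in\CX_q$. For a Banach space $V$, let
$\CR(V)$ be the class of holomorphic $\CR$-bounded families
$\Sigma\to\CL(\CX_q,V)$. For $\Omega=D$ or $\BR^N$, put
\begin{align*}
\CW^k(\Omega)&=\{w\mid\lambda^{(k-j)/2}w\in\CR(W^j_q(\Omega))
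\text{ for }0\le j\le k\}&&(k=0,1,2),\\
\CT^k&=\{w|_0\mid w\in\CW^k(\Omega)\}&&(k=1,2).
\end{align*}
By means of $E$, the class $\CT^k$ does not depend on $\Omega$. Clearly
$\CT^k\subset\CR(W^{k-1/q}_q(\BR^{N-1}))$, and $\lambda^{1/2}$ and $\pd_j$ map
$\CW^k$ into $\CW^{k-1}$.

All our constructions are compositions of bounded operators. For one fixed
$\lambda$ they therefore give the same statements with $W^k_q$ and
$W^{k-1/q}_q$ in place of $\CW^k$ and $\CT^k$, with continuous dependence on the
data. Uniqueness assertions refer to fixed $\lambda$.

\section{Multipliers and scalar problems}

If symbols $m_\lambda$ on $\BR^n\setminus\{0\}$ satisfy
$|\pd^\alpha_\xi m_\lambda|\le C_\alpha|\xi|^{-|\alpha|}$ uniformly in $\lambda$,
then the corresponding Fourier multipliers are $\CR$-bounded on $L_q(\BR^n)$.
This standard fact is Mikhlin's theorem for Hilbert space valued functions
\cite[Theorem 6.1.6]{BL}, applied to
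$\operatorname{diag}(m_{\lambda_1},m_{\lambda_2},\dots)$ and combined with
Khintchine's inequality. Since
\begin{equation}\label{sector}
|\lambda+x|\ge\sin(\epsilon/2)(|\lambda|+x)\qquad
(|\arg\lambda|\le\pi-\epsilon,\ x\ge0),
\end{equation}
it gives
\begin{equation}\label{whole}
(\delta\lambda-\Delta)^{-1}:\CW^0(\BR^N)\to\CW^2(\BR^N)\qquad(\delta>0).
\end{equation}

Let $A=|\xi'|$. As in \cite{S}, we use the class $\bM^k$ of symbols
$m(\lambda,\xi')$, holomorphic in $\lambda\in\Sigma$, with
$$|\pd^\alpha_{\xi'}m|\le C_\alpha(|\lambda|^{1/2}+A)^kA^{-|\alpha|}
\quad\text{for all }\alpha.$$
A symbol also denotes its multiplier in $x'$. We have
$\bM^k\bM^j\subset\bM^{k+j}$ and $\lambda^{1/2},i\xi_j\in\bM^1$ for $j<N$.
Multipliers in $\bM^0$ are $\CR$-bounded on $L_q(D)$ and commute with derivatives
and traces. Hence
\begin{equation}\label{M0}
\text{$\bM^0$ maps each of $\CW^k(D)$, $\CT^k$ and
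$\CR(W^{2-1/q}_q(\BR^{N-1}))$ into itself.}
\end{equation}
For fixed $\lambda$, all $\bM^k$ act on the union of the Bessel potential spaces
$H^s_q(\BR^{N-1})$, so identities between symbols can be applied to traces.

Call $m(\lambda,A)$ \emph{regular of degree $k$} if it is holomorphic in
$\lambda$, smooth on the cone
$$\Lambda=\{(\lambda,A)\ne(0,0)\mid A\ge0,\
\lambda=0\text{ or }|\arg\lambda|\le\pi-\epsilon\},$$
and satisfies $m(x^2\lambda,xA)=x^km(\lambda,A)$ for $x>0$. The section
$|\lambda|^{1/2}+A=1$ of $\Lambda$ is compact. So
$|\pd_A^jm|\le C_j(|\lambda|^{1/2}+A)^{k-j}$, and $m\in\bM^k$ by the chain rule.
If $m$ has no zero on $\Lambda$, then $1/m$ is regular of degree $-k$. For
$\delta\ge0$ the principal root $\sqrt{\delta\lambda+A^2}$ is regular of degree
$1$; it equals $A$ if $\delta=0$ and has positive real part if $\delta>0$.

\begin{lem}\label{lem:weak}
Let $\delta\ge0$, $\bff\in\CW^0(D)$ and $\phi\in\CT^1$. The problem
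$$(\delta\lambda-\Delta)P=\dv\bff\ \text{ in }D,\qquad P|_0=\phi$$
has a solution with $\nabla P\in\CW^0$, and with $P\in\CW^1$ if $\delta>0$.
It is unique in $W^1_q(D)$ if $\delta>0$, and in $\hat W^1_q(D)$ if $\delta=0$.
\end{lem}

\begin{proof}
Choose $g\in\CW^1(D)$ with $g|_0=\phi$. Then $P-g$ must have zero trace and solve
the equation with right-hand side $\dv(\bff+\nabla g)-\delta\lambda g$. Extend
$g$ and the tangential components of $\bff+\nabla g$ oddly, and the normal
component evenly, obtaining $\tilde g$ and $\tilde\bff$. If $\delta>0$, then
$(\delta\lambda-\Delta)^{-1}(\dv\tilde\bff-\delta\lambda\tilde g)$ is odd. It
lies in $\CW^1$ by \eqref{whole}, because
$\tilde\bff,\lambda^{1/2}\tilde g\in\CW^0$. If $\delta=0$, take the odd function
with gradient $\nabla(-\Delta)^{-1}\dv\tilde\bff\in\CW^0$.

For zero data, the odd extension of a solution solves the homogeneous equation
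in $\BR^N$. Its gradient is in $L_q$ and has Fourier transform supported at the
origin. Hence it vanishes.
\end{proof}

\begin{lem}\label{lem:strong}
{\rm(1)} $\bM^{-1}$ maps $\CT^1$ into $\CT^2$.

{\rm(2)} Let $\delta>0$ and $f\in\CW^0(D)$. The equation
$(\delta\lambda-\Delta)u=f$ in $D$, with prescribed $u|_0\in\CT^2$ or with
prescribed $\pd_Nu|_0\in\CT^1$, has a solution in $\CW^2(D)$. It is unique in
$W^2_q(D)$.
\end{lem}

\begin{proof}
Let $D=\BR^N_\pm$, $\phi\in\CT^1$ and $B_0=\sqrt{\lambda+A^2}$. By Lemma
\ref{lem:weak}, the solution $G=e^{-B_0|x_N|}\phi$ of $(\lambda-\Delta)G=0$,
$G|_0=\phi$, belongs to $\CW^1$. Put $w=B_0^{-1}G$. Then $\pd_Nw=\mp G$, while
$\lambda^{1/2}w$ and $\nabla'w$ belong to $\CW^1$ by \eqref{M0}. Therefore
$$w\in\CW^2,\qquad w|_0=B_0^{-1}\phi,\qquad \pd_Nw|_0=\mp\phi .$$
Since $m=(mB_0)B_0^{-1}$, this and \eqref{M0} prove (1).

It also shows that in (2) either boundary datum can be removed by subtracting
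an element of $\CW^2$. Then extend $f$ oddly in the Dirichlet case and evenly in
the Neumann case, and apply \eqref{whole}. The same reflections give uniqueness.
\end{proof}

\section{Solution formulas in one phase}

Put
$$\kappa_+=\frac{\mu_+}{\mu_++\nu_+},\quad\kappa_-=0,\qquad
P_+=(\mu_++\nu_+)\dv\bu_+,\quad P_-=-\pi_-,\qquad
\zeta_\pm=\frac{\rho_\pm\lambda}{\mu_\pm}.$$
We drop the index $\pm$ when only one phase is involved. Note that
$0\le\kappa<1$. If $\fd=0$, then in both phases $\mu\dv\bu=\kappa P$ and
$\bS=\mu\bD(\bu)+(1-2\kappa)P\bI$. Consequently
\begin{equation}\label{stress}
\DV\bS=\mu\Delta\bu+(1-\kappa)\nabla P,\qquad S_{NN}=P-2\mu\dv'\bu'.
\end{equation}
We consider the problem
\begin{equation}\label{one}
\rho\lambda\bu-\DV\bS=\bff,\quad\mu\dv\bu=\kappa P\quad\text{in }\BR^N_\pm,
\qquad\bu'|_0=\bb,\quad S_{NN}|_0=n,
\end{equation}
and write $\beta=\dv'\bb$. Let
$$B=\sqrt{\zeta+A^2},\qquad Z=\sqrt{\kappa\zeta+A^2},$$
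and define the following regular symbols of degree $-1$:
\begin{equation}\label{symbols}
r=\frac{1-\kappa}{B+Z},\qquad a_\pm=2r-\frac1B,\qquad
c_\pm=\frac1\mu\Bigl(\frac1B-r\Bigr),\qquad
\omega_\pm=\mu\Bigl(4r-\frac1B\Bigr).
\end{equation}

\begin{lem}\label{lem:one}
For $\bff\in\CW^0$, $\bb\in\CT^2$ and $n\in\CT^1$, problem \eqref{one} has a
solution with $\bu\in\CW^2$, $\nabla P\in\CW^0$ and $P|_0\in\CT^1$. It is unique
in $W^2_q\times\hat W^1_q$. If $\bff=0$, then
\begin{equation}\label{traces}
\pm u_N|_0=a_\pm\beta-c_\pm n,\qquad
\mp\bS'|_0=\mu B\bb-i\xi'(a_\pm n+\omega_\pm\beta).
\end{equation}
\end{lem}

\begin{proof}
We claim that \eqref{one} is equivalent to the triangular system
\begin{alignat}{2}
(\kappa\zeta-\Delta)P&=\dv\bff,&\qquad&P|_0=n+2\mu\beta,\label{tri1}\\
\mu(\zeta-\Delta)\bu&=\bff+(1-\kappa)\nabla P,&&
\bu'|_0=\bb,\quad\mu\pd_Nu_N|_0=\kappa P|_0-\mu\beta,\label{tri2}
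\end{alignat}
where $P\in W^1_q$ if $\kappa>0$. To derive this system from \eqref{one}, use
\eqref{stress}, the divergence of the first equation and the trace of the
second. Conversely, by \eqref{tri1} and \eqref{tri2}, the function
$w=\mu\dv\bu-\kappa P\in W^1_q$ satisfies $(\zeta-\Delta)w=0$ and $w|_0=0$.
So $w=0$ by Lemma \ref{lem:weak}, and \eqref{one} follows from \eqref{stress}.
Existence and uniqueness now follow by applying Lemma \ref{lem:weak} to
\eqref{tri1}, and then Lemma \ref{lem:strong} to each component of \eqref{tri2}.

The reflection $x_N\to-x_N$, $u_N\to-u_N$ preserves \eqref{one} and changes the
sign of $\bS'$. So it suffices to prove \eqref{traces} in $\BR^N_+$. By density
we may assume that the Fourier transforms of $\bb$ and $n$ lie in
$C_0^\infty(\BR^{N-1}\setminus\{0\})$. The transformed solution then decays
exponentially in $x_N$, and $P=e^{-Zx_N}P_0$ with $P_0=n+2\mu\beta$. Multiply
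\eqref{tri2} by $e^{-Bx_N}$ and integrate over $x_N>0$. This gives, at $x_N=0$,
$$\mu(\pd_N\bu'+B\bb)=i\xi'rP_0,\qquad \mu(\pd_Nu_N+Bu_N)=-ZrP_0 .$$
Insert the boundary value of $\pd_Nu_N$ and use $\kappa+Zr=1-Br$. We find
$$\mu u_N=\frac{\mu\beta}B-\Bigl(\frac1B-r\Bigr)P_0,\qquad
\bS'=\mu(\pd_N\bu'+i\xi'u_N)=-\mu B\bb+i\xi'\Bigl(a_+P_0+\frac{\mu\beta}B\Bigr).$$
Substituting $P_0=n+2\mu\beta$ yields \eqref{traces}.
\end{proof}

\section{Analysis of the interface symbols}

Put
$$M=\mu_+B_++\mu_-B_-,\quad\omega=\omega_++\omega_-,\quad
a=\theta_+a_++\theta_-a_-,\quad c=\theta_+^2c_++\theta_-^2c_-.$$
Since $\re M>0$ on $\Lambda$, we have $1/M\in\bM^{-1}$. The two symbols that
remain to be inverted are $L$ and $\lambda+K$, where
$$L=M+A^2\omega,\qquad K=\sigma A^2\Bigl(c+\frac{A^2a^2}L\Bigr).$$

\begin{lem}\label{lem:L}
$L$ has no zero on $\Lambda$, and $L(0,1)>0$. In particular $1/L$ is regular of
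degree $-1$.
\end{lem}

\begin{proof}
We have $L=L_++L_-$, where
$$L_\pm=\mu\Bigl(B-\frac{A^2}B+4A^2r\Bigr)=\mu\Bigl(\frac\zeta B+4A^2r\Bigr).$$
If $A=0$, then $L=M\neq0$. If $A>0$ and $\lambda\ge0$, the last expression is
positive. By complex conjugation it remains to treat $A>0$, $\im\lambda>0$.
In this case $\im B>0$ and $\im Z\ge0$. From $\zeta r=B-Z=(B-A)-(Z-A)$ we get
$$r=\frac1{B+A}-\frac\kappa{Z+A},\qquad\text{hence}\qquad
\im r\ge-\frac{\im B}{|B+A|^2}.$$
As $\re B>0$, we have $|B+A|^2>|B|^2+A^2\ge2A|B|$. Thus
$$\im L_\pm\ge\mu\im B\Bigl(1+\frac{A^2}{|B|^2}-\frac{4A^2}{|B+A|^2}\Bigr)
>\mu\im B\Bigl(1-\frac A{|B|}\Bigr)^2\ge0 .$$
So $\im L>0$.
\end{proof}

\begin{lem}\label{lem:K}
If $\lambda_0$ is large enough, then $\lambda/(\lambda+K)$ and
$i\xi_j/(\lambda+K)$, $j<N$, belong to $\bM^0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:L}, $K$ is regular of degree $1$. At $(\lambda,A)=(0,1)$ we
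have $c_\pm=(1+\kappa_\pm)/(2\mu_\pm)>0$, $a\in\BR$ and $L>0$. Hence
$K(0,A)=k_0A$ with $k_0>0$. The derivative $\pd_\lambda K$ is regular of degree
$-1$, so $|\pd_\lambda K|\le C|\lambda|^{-1/2}$. Integration along a ray gives
$|K-k_0A|\le C|\lambda|^{1/2}$. By \eqref{sector},
$$|\lambda+K|\ge\sin(\epsilon/2)(|\lambda|+k_0A)-C|\lambda|^{1/2}
\ge C^{-1}(|\lambda|+A)\qquad(|\lambda|>\lambda_0)$$
for large $\lambda_0$. Since $K/A^2\in\bM^{-1}$, we also have
$|\pd^\alpha_{\xi'}K|\le C_\alpha A^{1-|\alpha|}$. The chain rule now gives
$|\pd_{\xi'}^\alpha(\lambda+K)^{-1}|\le C_\alpha(|\lambda|+A)^{-1}A^{-|\alpha|}$,
and the lemma follows.
\end{proof}

\section{The problem with surface tension: proof of Theorem \ref{thm:res}}

Fix $\lambda_0\ge1$ as in Lemma \ref{lem:K}.

\medskip\noindent\emph{Reduction of the data.}
For arbitrary $F\in\CX_q$, let $\bff_+=F_1$, $\bff_-=F_2$, $d=F_{11}$ and
\begin{gather*}
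\bg=(\lambda-\Delta)^{-1}(\lambda^{1/2}F_6-\dv F_7),\qquad
\bh=(\lambda-\Delta)^{-1}(F_8-\operatorname{tr}F_{10}),\\
\bv=(\lambda-\Delta)^{-1}(E_1F_5-E_2F_4),
\end{gather*}
where $\dv$ and $\operatorname{tr}$ contract the indices corresponding to
derivatives. By \eqref{whole}, $\bg\in\CW^1$ and $\bh,\bv\in\CW^2$. For
$F=\bF_\lambda$ these formulas return the given $\bg$ and $\bh$, and \eqref{ext}
gives
$$\dv\bv=(\lambda-\Delta)^{-1}(\lambda E\fd-\Delta E\fd)=E\fd .$$
It therefore suffices to solve \eqref{res} for these families, with
$\dv\bu_-=\dv\bv$.

Subtracting $\bv$ from $\bu_-$ makes the divergence condition homogeneous and
leaves the other data in their classes. Next subtract the solutions of
\eqref{one} with $(\bff,\bb,n)=(\bff_+,0,g_+|_0)$ in $\BR^N_+$ and
$(\bff,\bb,n)=(\bff_-,\bh|_0,g_-|_0)$ in $\BR^N_-$. By Lemma \ref{lem:one} we are
left with \eqref{res} in which $\bff_\pm$, $\fd$, $\bh$, $g_\pm$ are zero, and
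$\bg'|_0$ and $d|_0$ are replaced by some
$$\varphi\in\CT^1,\qquad\psi\in\CR(W^{2-1/q}_q(\BR^{N-1})).$$

\noindent\emph{The system on the interface.}
Let $\eta=H|_0$ and $\bb=\bu'_-|_0=\bu'_+|_0$. A solution of the reduced problem
consists of the solutions of \eqref{one} with $\bff=0$, this $\bb$ and
$n=-\sigma\theta_\pm A^2\eta$. By \eqref{traces}, the two remaining conditions,
on the tangential stress and on $\lambda H$, read
\begin{equation}\label{system}
M\bb-i\xi'(\omega\beta-\sigma A^2a\eta)=\varphi,\qquad
(\lambda+\sigma A^2c)\eta+a\beta=\psi,\qquad\beta=i\xi'\cdot\bb .
\end{equation}
Applying $i\xi'\cdot{}$ to the first equation gives
$L\beta=i\xi'\cdot\varphi+\sigma A^4a\eta$. Hence \eqref{system} implies
\begin{equation}\label{solution}
\eta=\frac{\psi-aL^{-1}i\xi'\cdot\varphi}{\lambda+K},\qquad
\beta=\frac{i\xi'\cdot\varphi+\sigma A^4a\eta}L,\qquad
\bb=\frac{\varphi+i\xi'(\omega\beta-\sigma A^2a\eta)}M .
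\end{equation}
Conversely, \eqref{solution} gives
$Mi\xi'\cdot\bb=(L-A^2\omega)\beta=M\beta$, and then \eqref{system}.

For zero data, \eqref{solution} gives $\eta=0$ and $\bb=0$. Lemma \ref{lem:one}
then gives $\bu_\pm=0$ and $\pi_-=0$. This proves uniqueness.

\medskip\noindent\emph{$\CR$-bounds.}
Define $\eta$, $\beta$, $\bb$ by \eqref{solution}. Since
$aL^{-1}i\xi'\in\bM^{-1}$, Lemma \ref{lem:strong}(1) shows that the numerator of
$\eta$ lies in $\CR(W^{2-1/q}_q)$. By Lemma \ref{lem:K} and \eqref{M0}, so do
$\lambda\eta$ and $\nabla'\eta$. Thus $H=\Pi\eta$ satisfies
$$\lambda H\in\CR(W^2_q(\BR^N)),\qquad H\in\CR(W^3_q(\BR^N)).$$
In particular $\Delta'H\in\CW^1$, so $A^2\eta\in\CT^1$. The symbols $i\xi'/L$,
$A^2a/L$, $i\xi'\omega$ and $i\xi'a$ lie in $\bM^0$. Hence $\beta$ and the
numerator of $\bb$ lie in $\CT^1$, and $\bb\in\CT^2$ by Lemma
\ref{lem:strong}(1). Finally Lemma \ref{lem:one} gives $\bu_\pm\in\CW^2$ and
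$\pi_-\in\CR(Y)$. This proves Theorem \ref{thm:res}. \qed

\section{Proof of Theorem \ref{thm:main}}

We use three standard facts.
\begin{itemize}
\item[(a)] The map $w\mapsto w(0)$ is bounded from $\BE^k_\infty(\BR^N)$ to
$B^{k-2/p}_{q,p}(\BR^N)$, and $e^{t(\Delta-1)}$ is a bounded right inverse. Also,
$e^{-t(1-\Delta)^{1/2}}$ is bounded from $B^{3-1/p}_{q,p}(\BR^N)$ to
$L_p((0,\infty),W^3_q)\cap W^1_p((0,\infty),W^2_q)$
\cite[Sects.~1.8.2, 1.14.5]{T}.
\item[(b)] If $-1<s<1/q$, or if $1/q<s<2$ and $\phi|_0=0$, then
$\|\phi^o\|_{B^s_{q,p}(\BR^N)}\le C\|\phi\|_{B^s_{q,p}(\BR^N_+)}$. This follows
by interpolation, since odd extension is bounded on $W^{-1}_q$, $L_q$ and
$\{\phi\in W^2_q\mid\phi|_0=0\}$; the interpolation spaces are identified in
\cite{G} and \cite[Sect.~4.3.3]{T}.
\item[(c)] Let $V_1,V_2$ be UMD spaces. Let $m(\lambda)\in\CL(V_1,V_2)$ be
holomorphic for $\re\lambda>\lambda_0$, with $m$ and $\tau\pd_\tau m$
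$\CR$-bounded, and let $\gamma>\lambda_0$. If $F$ vanishes for $t<0$ and has
Laplace transform $\hat F$, then $m\hat F$ is the Laplace transform of a function
$U$ with
$\|e^{-\gamma t}U\|_{L_p(\BR,V_2)}\le C\|e^{-\gamma t}F\|_{L_p(\BR,V_1)}$
\cite[Theorem 3.4]{Weis}. Moreover $U$ vanishes for $t<0$: for smooth compactly
supported $F$ shift the line of integration to the right, and then use density.
\end{itemize}

\begin{lem}\label{lem:init}
Let $k\in\{1,2\}$ and $w\in\BE^k_T(\BR^N)$, and let $\phi=w(0)$ vanish on
$\BR^N_0$. Then there is $w^*\in\BE^k_T(\BR^N)$ with $w^*(0)=0$, $w^*|_0=w|_0$ and
$\|w^*\|_{\BE^k_T}\le C(\|w\|_{\BE^k_T}+[\phi])$, where $C$ is independent of $T$.
\end{lem}

\begin{proof}
It suffices to find $w^0$, obeying the same bound, with $w^0|_0=0$ and
$w^0(0)=\phi$ in $\BR^N_+$. Then $w^*=E((w-w^0)|_{\BR^N_+})$ works. Let $s=k-2/p$.
If $s\le1/q$, take $w^0=e^{t(\Delta-1)}\phi^o$.

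If $s>1/q$, let $\bar w$ be the mean of $w$ over $(0,T)$. By the inequalities of
H\"older and Poincar\'e,
$$\|\bar w\|_{\BE^k_T}+\|(1-t/T)_+(w-\bar w)\|_{\BE^k_\infty}\le C\|w\|_{\BE^k_T}.$$
So $\|\phi-\bar w\|_{B^s_{q,p}}\le C\|w\|_{\BE^k_T}$ by (a). The operator
$Qv=v-\Pi(v|_0)$ is bounded on $W^k_q$ and on $B^s_{q,p}$, its values have zero
trace, and $Q\phi=\phi$. By (a) and (b) we may take
$w^0=Q\bar w+e^{t(\Delta-1)}(Q(\phi-\bar w))^o$.
\end{proof}

\noindent\emph{Uniqueness.}
Consider a solution with zero data. By \eqref{normal}, $\pi_-\in L_p((0,T),Y)$.
For real $\lambda>\lambda_0$, the integrals
$\int_0^Te^{\lambda(T-t)}(\bu_\pm,\pi_-,H)\,dt$ solve \eqref{res} with
$\bff_\pm=-\rho_\pm\bu_\pm(T)$, $d=-H(T)$ and all other data zero. By Theorem
\ref{thm:res}, $\int_0^Te^{\lambda t}\bu_\pm(T-t)\,dt$ stays bounded in $L_q$ as
$\lambda\to\infty$. A continuous function with this property vanishes
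\cite[Chap.~4, Lemma 1.1]{P}. So $\bu_\pm=0$, and the equations then give
$H|_0=0$ and $\pi_-=0$.

\medskip\noindent\emph{Reduction to zero initial values.}
Subtract $e^{t(\Delta-1)}E\bu_{0\pm}$ from $\bu_\pm$, and subtract
$I=e^{-t(1-\Delta)^{1/2}}H_0$ from $H$. By (a), the new data lie in the same
spaces, with the norms occurring in $\BF(T)$ bounded by $C\BF(T)$. We make three
further changes, which preserve this bound.
\begin{itemize}
\item The new $\bg'$, $g_+$, $\bh$ have the initial values $\phi_1$, $\phi_2$,
$\phi_3$. By Lemma \ref{lem:init} we may assume that they vanish at $t=0$.
\item Replacing $\pi_-$ by $\pi_-+g_-$ and $\bff_-$ by $\bff_-+\nabla g_-$, we may
assume that $g_-=0$.
\item The new $\bfd(0)$ is divergence free. Subtracting it from $\bfd$, we may
assume that $\bfd(0)=0$.
\end{itemize}

\noindent\emph{Existence and the estimate.}
Extend $\bg$, $\bh$, $\fd$, $\bfd$ to $(T,2T)$ by $w(t)=w(2T-t)$, and then extend
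all data to $\BR$ by zero. Form $\bF_\lambda$ from their Laplace transforms, and
fix $\gamma>\lambda_0$. We claim that $\bF_\lambda$ is the Laplace transform of a
function $F$ which vanishes for $t<0$ and satisfies
$$\|e^{-\gamma t}F\|_{L_p(\BR,\CX_q)}\le C\BF(T).$$
This is clear except for the entries $\lambda^{1/2}\hat w$ with $w=\bg$,
$\nabla\bh$ or $E\fd$. For these, $(\pd_t-\Delta)w$ is bounded by $C\BF(T)$ in
$L_p(\BR,W^{-1}_q(\BR^N))$; for $E\fd$ we use \eqref{ext}. By \eqref{whole} and
Cauchy's formula, (c) applies to
$\lambda^{1/2}(\lambda-\Delta)^{-1}:W^{-1}_q\to L_q$. This proves the claim.

Now apply (c) to $F$ and the families of Theorem \ref{thm:res}. We obtain
$\bu_\pm$, $\pi_-$, $H$, vanishing for $t<0$, with
$$\sum_\pm\|e^{-\gamma t}(\pd_t\bu_\pm,\bu_\pm)\|_{L_p(\BR,L_q\times W^2_q)}
+\|e^{-\gamma t}\pi_-\|_{L_p(\BR,Y)}
+\|e^{-\gamma t}(\pd_tH,H)\|_{L_p(\BR,W^2_q\times W^3_q)}\le C\BF(T).$$
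In particular $\bu_\pm(0)=0$ and $H(0)=0$. Their Laplace transforms solve
\eqref{res}, so they solve the reduced problem. Undoing the reduction, we obtain
a solution of \eqref{bulk}--\eqref{init} with $\CI(T)\le Ce^{\gamma T}\BF(T)$,
where $C$ and $\gamma$ do not depend on $T$.

This solution satisfies $H-I=\Pi((H-I)|_0)$, so $H$ is determined by its trace.
By uniqueness, for $t<T$ the solution constructed on $(0,t)$ is therefore the
restriction of the one constructed on $(0,T)$. Hence
$\CI(t)\le Ce^{\gamma t}\BF(t)$ for all $0<t\le T$, and Theorem \ref{thm:main} is
proved. \qed

\begin{thebibliography}{99}
\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, 1976.
\bibitem{BKP} D.~Bothe, M.~K\"ohne and J.~Pr\"uss, On a class of energy preserving
boundary conditions for incompressible Newtonian flows, SIAM J. Math. Anal.
\textbf{45} (2013); arXiv:1207.0707.
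\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, $\CR$-boundedness, Fourier
multipliers and problems of elliptic and parabolic type, Mem. Amer. Math. Soc.
\textbf{166} (2003), no.~788.
\bibitem{G} P.~Grisvard, \'Equations diff\'erentielles abstraites, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{2} (1969), 311--395.
\bibitem{H} D.~Hoff, Global solutions of the Navier-Stokes equations for
multidimensional compressible flow with discontinuous initial data,
J. Differential Equations \textbf{120} (1995), 215--254.
\bibitem{K} N.~Kajiwara, Solution formula for generalized two-phase Stokes
equations and its applications to maximal regularity; model problems,
arXiv:2204.13830.
\bibitem{KSS} T.~Kubo, Y.~Shibata and K.~Soga, On the $\CR$-boundedness for the
two phase problem: compressible-incompressible model problem, Bound. Value Probl.
2014, no.~141.
\bibitem{P} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to
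Partial Differential Equations}, Springer, 1983.
\bibitem{PSW} J.~Pr\"uss, S.~Shimizu and M.~Wilke, Qualitative behaviour of
incompressible two-phase flows with phase transitions: the case of non-equal
densities, Comm. Partial Differential Equations \textbf{39} (2014);
arXiv:1304.3302.
\bibitem{PS} J.~Pr\"uss and G.~Simonett, On the two-phase Navier-Stokes equations
with surface tension, Interfaces Free Bound. \textbf{12} (2010), 311--345.
\bibitem{S} Y.~Shibata, On the $\CR$-boundedness for the two phase problem with
phase transition: compressible-incompressible model problem, Funkcial. Ekvac.
\textbf{59} (2016), 243--287. References are to the preprint arXiv:1501.02301.
\bibitem{T} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential
Operators}, North-Holland, 1978.
\bibitem{W} K.~Watanabe, Compressible-incompressible two-phase flows with phase
transition: model problem, J. Math. Fluid Mech. \textbf{20} (2018), 969--1011.
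\bibitem{Weis} L.~Weis, Operator-valued Fourier multiplier theorems and maximal
$L_p$-regularity, Math. Ann. \textbf{319} (2001), 735--758.
\end{thebibliography}
\end{document}
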